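\documentclass[a4paper,reqno,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=3pt,parsep=1pt,topsep=3pt}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HM}{\mathscr{H}}
\newcommand{\cnt}[1]{\mathscr{C}^{#1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Cen}{\mathcal{C}}
\newcommand{\vH}{\vec{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\redbd}{\partial^{\ast}}
\newcommand{\symdiff}{\mathbin{\triangle}}
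\newcommand{\restrict}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Int}{int}

\title{Bubbling of almost critical points\\
of anisotropic isoperimetric problems:\\
a proof without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let uniformly convex norms $\phi_h$ on $\R^{n+1}$ converge to an arbitrary norm $\phi$. Santilli has shown that sets of finite perimeter whose distributional mean $\phi_h$-curvatures tend to a positive constant in $L^n$ can only accumulate at finite unions of $\phi$-Wulff shapes with disjoint interiors. We give a short, self-contained proof of this theorem. It starts from the first variation formula and uses neither the regularity theory of varifolds nor the theory of curvatures of closed sets.
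\end{abstract}

\section{Introduction}

By the Wulff theorem (cf.\ \cite{Taylor}, \cite{FM}), the sets of given volume that minimize the surface energy
\[
\Per_\phi(E)=\int_{\redbd E}\phi(\nu_E)\ud\HM^n
\]
of a norm $\phi$ on $\R^{n+1}$ are translates and dilates of the unit ball $\W^\phi$ of the dual norm $\phi^\circ$. They are called \emph{$\phi$-Wulff shapes}. Here $\redbd E$ is the reduced boundary of $E$ and $\nu_E$ is its exterior normal.

If $\phi$ is smooth and uniformly convex, the critical points of this problem are the sets of constant mean $\phi$-curvature. The smooth connected ones are Wulff shapes \cite{HLMG}. Among sets of finite perimeter one finds, in addition, only finite unions of equal Wulff shapes with disjoint interiors. This is due to \cite{DM} for the Euclidean norm, and to \cite{DKS} (see also \cite{KS1}) for uniformly convex norms under the first condition in \eqref{eq:hyp} below.

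Sets of almost constant mean curvature may be close to such unions; for this bubbling phenomenon in the Euclidean case see \cite{CM}, \cite{JN} and \cite{Poggesi}. A general norm, for instance a crystalline one, has no classical mean curvature. Approximating it by smooth norms leads to the following question.
\begin{equation}\tag{BP}\label{BP}
\parbox{0.84\textwidth}{\itshape Let uniformly convex norms $\phi_h$ converge to a norm $\phi$, and let the mean $\phi_h$-curvatures of sets $E_h$ approach a constant. Must every limit in measure of the $E_h$ be a finite union of $\phi$-Wulff shapes with disjoint interiors?}
\end{equation}
A positive answer was given in \cite{DMMN} for smooth mean convex sets whose deficit decays faster than the ellipticity of $\phi_h$ degenerates. Santilli \cite{Santilli} removed these restrictions when the curvatures converge in $L^n$. The purpose of this paper is to give a simpler proof of his theorem.

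We first describe the hypotheses. Given a uniformly convex $\cnt2$-norm $\phi$, we call a set $E$ of locally finite perimeter \emph{$\phi$-admissible} if $\redbd E$ is bounded and there is a bounded Borel function $\vH:\redbd E\to\R^{n+1}$ such that
\begin{equation}\label{eq:hyp}
\HM^n\bigl(\overline{\redbd E}\setminus\redbd E\bigr)=0
\qquad\text{and}\qquad
\delta\Per_\phi(E)(X)=\int_{\redbd E}\vH\bullet X\ud\HM^n
\end{equation}
for every $\cnt1$ vector field $X$ with compact support. By the Riesz theorem, such an $\vH$ exists exactly when $\|\delta\Per_\phi(E)\|\le\kappa\,\HM^n\restrict\redbd E$ for some $\kappa<\infty$. We put $H^\phi_E=\vH\bullet\nu_E$. It is not assumed that $\vH$ is parallel to $\nu_E$.

\begin{theorem}[cf.\ {\cite[Theorems 1.1 and 4.3]{Santilli}}]\label{thm:main}
Let $\phi_h$ be uniformly convex $\cnt2$-norms converging pointwise to a norm $\phi$, let $\lambda>0$ and put $\overline r=n/\lambda$. Let $E_h$ be $\phi_h$-admissible sets with
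\[
\sup_{h}\bigl(\diam E_h+\HM^n(\redbd E_h)\bigr)<\infty
\qquad\text{and}\qquad
\bigl\|H^{\phi_h}_{E_h}-\lambda\bigr\|_{L^n(\redbd E_h)}\to0 .
\]
Then there is a finite, possibly empty, set $\Cen\subseteq\R^{n+1}$, with $\phi^\circ(c-c')\ge2\overline r$ for distinct $c,c'\in\Cen$, such that after translating the $E_h$ and passing to a subsequence
\[
\bigl|E_h\symdiff(\Cen+\overline r\,\W^\phi)\bigr|\to0
\qquad\text{and}\qquad
\Per_{\phi_h}(E_h)\to\card(\Cen)\,\Per_\phi(\overline r\,\W^\phi).
\]
\end{theorem}

The proof in \cite{Santilli} rests on a substantial structure theory: quadratic flatness and $\cnt2$-rectifiability \cite{KS1}, perpendicularity and locality of the mean curvature \cite{KS2} (which use Allard's regularity theorem \cite{Allard}), a Lusin condition for the normal bundle \cite{DKS}, and the principal curvatures and Steiner formula of closed sets \cite{HS}. We use none of these, nor the recent anisotropic Michael--Simon inequality and regularity theorem of \cite{FT} and \cite{DFT}. Our tools are De Giorgi's structure theorem, Lebesgue differentiation, Alexandrov's theorem on second derivatives, and the area formula.

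The main simplification is to use one computation twice. Lemma \ref{lem:area} turns any bound on the curvature of smooth barriers into an inequality of Heintze--Karcher type. With the crude bound given by the maximum principle, this inequality shows that almost every boundary point is touched by balls from both sides. At such a point, two test fields show that $\vH$ is normal and gives the sharp bound for barriers. Lemma \ref{lem:area} then yields the sharp inequality. Its two sides are measures of almost equal mass, so they almost coincide, and a packing argument finds the centres of the Wulff shapes for each fixed $h$.

Several ideas are borrowed. The integral-geometric scheme is that of Montiel and Ros \cite{MR}, as developed in \cite{DM}, \cite{HS} and \cite{Santilli}. Reading off large interior balls from near equality, and counting them by the volume of inner parallel sets, is due to Julin and Niinikoski \cite{JN}. Lemma \ref{lem:barrier}(a) is a known barrier principle (cf.\ \cite{SW}, \cite{Allard}, \cite{DDH}), and our test field is of the kind used there. Lemma \ref{lem:area} is a contact set estimate of Alexandrov--Bakelman--Pucci type (cf.\ \cite{Savin}), and its part (a) is a form of the Lusin condition of \cite{DKS}. Theorem \ref{thm:HK}(a) is contained in \cite{KS1} and \cite{KS2}. Deducing flatness from a maximum principle goes back to Sch\"atzle \cite{Schatzle}, and deducing perpendicularity from tilt decay to Brakke \cite{Brakke}. Our contribution is the direct derivation of these facts from one another; in particular, Lemma \ref{lem:perp} replaces graphical approximation by a one-sided comparison of density ratios.

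Finally, the proof needs $\cnt2$-norms where \cite{Santilli} assumes $\cnt3$, and it gives a rate that does not depend on the ellipticity; see Remark \ref{rem:final}.

\section{Preliminaries}

\subsection*{Basic background}

We write $|A|$ for Lebesgue measure and $B_r(a)$ for open Euclidean balls, with $B_r=B_r(0)$. For $t\in\R$ we put $t_\pm=\max\{\pm t,0\}$.

\begin{miniremark}\label{norms}
Every norm $\phi$ is the support function of $\W^\phi$, so the divergence theorem gives $\Per_\phi(\W^\phi)=(n+1)|\W^\phi|$.

A \emph{uniformly convex $\cnt2$-norm} is a norm $\phi$ of class $\cnt2$ away from $0$ such that $\phi-\gamma|\cdot|$ is convex for some $\gamma>0$; equivalently, $\D^2\phi(q)$ is positive definite on $q^\perp$ for $q\neq0$. Then $\phi^\circ$ is also $\cnt2$ away from $0$, and (cf.\ \cite[\S1.7, \S2.5]{Schneider})
\begin{equation}\label{eq:dual}
\phi(\nabla\phi^\circ(z))=1=\phi^\circ(\nabla\phi(z)),\qquad
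\nabla\phi(\nabla\phi^\circ(z))=z/\phi^\circ(z)\qquad\text{for $z\ne0$.}
\end{equation}
The map $\nabla\phi$ is odd and positively $0$-homogeneous, and
\[
q\bullet\nabla\phi(q)=\phi(q),\qquad |v\bullet\nabla\phi(q)|\le\phi(v),\qquad \D^2\phi(q)q=0 .
\]
For $|\nu|=1$ and $q\neq0$ put $\theta(\nu,q)=\dist(\nu,\R q)$. The tangent inequality for $\phi-\gamma|\cdot|$ at $q$, evaluated at $\pm\nu$, gives $\phi(\nu)-|\nu\bullet\nabla\phi(q)|\ge\gamma(1-|\nu\bullet q|/|q|)$. Hence
\begin{equation}\label{eq:Q}
Q(\nu,q):=\phi(\nu)\phi(q)-\bigl(\nu\bullet\nabla\phi(q)\bigr)\bigl(q\bullet\nabla\phi(\nu)\bigr)\ge\tfrac\gamma2\,\phi(q)\,\theta(\nu,q)^2 .
\end{equation}
\end{miniremark}

\begin{miniremark}\label{degiorgi}
For a set $E$ of locally finite perimeter we write
\[
\nu=\nu_E,\qquad \sigma=\HM^n\restrict\redbd E,\qquad S=\overline{\redbd E}=\spt\sigma .
\]
By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, $\redbd E$ is countably rectifiable and the following holds at every $a\in\redbd E$. As $r\to0$, the sets $(E-a)/r$ converge locally in measure to $\{y:y\bullet\nu(a)<0\}$, and their perimeter measures converge weakly to $\HM^n\restrict\nu(a)^\perp$. Moreover, $a$ is a Lebesgue point of $\nu$. Lebesgue points are always taken with respect to $\sigma$.

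The characteristic function of $E$ is a.e.\ constant on each component of $\R^{n+1}\setminus S$. We denote by $\Omega$ the union of the components on which it equals $1$.
\end{miniremark}

\begin{miniremark}\label{tools}
\emph{Alexandrov's theorem} \cite[Theorem 14.25]{Villani}. A locally semiconcave function $f$ on an open subset of $\R^{n+1}$ is differentiable on a Borel set $G$ of full measure, at each point $x$ of which there is a symmetric matrix $\D^2f(x)$ with
\begin{align*}
f(x+v)&=f(x)+\nabla f(x)\bullet v+\tfrac12v\bullet\D^2f(x)v+o(|v|^2),\\
\nabla f(x+v)&=\nabla f(x)+\D^2f(x)v+o(|v|)\qquad\text{for $x+v\in G$.}
\end{align*}

\emph{Area formula} \cite[3.1.8, 3.2.5]{Federer}. If $G$ is as above and $\Psi:G\to\R^{n+2}$ is differentiable relative to $G$ at every point, with Jacobian $J\Psi$, then for Borel functions $f\ge0$
\[
\int_G f(\Psi(x))\,J\Psi(x)\ud x=\int f(z)\card\Psi^{-1}\{z\}\ud\HM^{n+1}(z).
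\]
\end{miniremark}

\subsection*{First variation of the anisotropic perimeter}

\begin{miniremark}\label{firstvar}
Let $E$ be $\phi$-admissible. By the formula for the first variation \cite[Appendix A]{DDG}, the second condition in \eqref{eq:hyp} reads
\begin{equation}\label{eq:fv}
\int\Div_\nu X\ud\sigma=\int\vH\bullet X\ud\sigma,
\qquad\text{where}\quad
\Div_\nu X=\phi(\nu)\Div X-\nu\bullet\D X\,\nabla\phi(\nu).
\end{equation}
The identity field has $\Div_\nu y=n\phi(\nu)$, and for a function $f$ and a field $Y$
\begin{equation}\label{eq:product}
\Div_\nu(fY)=f\Div_\nu Y+\phi(\nu)\,\nabla f\bullet Y-(\nu\bullet Y)\bigl(\nabla f\bullet\nabla\phi(\nu)\bigr).
\end{equation}
Since $\Div_\nu$ is even in $\nu$, the complement of $E$ is also $\phi$-admissible. The first condition in \eqref{eq:hyp} gives $|S|=0$, hence $|E\symdiff\Omega|=0$. By \cite[3.2.23]{Federer} it also gives that $\HM^{n+1}\restrict(S\times\R)$ is the product of $\sigma$ and Lebesgue measure.
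\end{miniremark}

\section{Anisotropic curvatures of barriers}\label{sec:barriers}

In this section $\phi$ is a uniformly convex $\cnt2$-norm, $E$ is $\phi$-admissible with $S\ne\varnothing$, and $H=H^\phi_E$. Positive constants $c,C$ may depend on $\phi$, on $E$, and on the point and test functions at hand. None of them appears in the inequality of Theorem \ref{thm:HK}.

\begin{miniremark}
A \emph{barrier} at $a\in S$ is a $\cnt2$ function $u$, defined near $a$, such that
\[
u(a)=0,\qquad\phi(\nabla u(a))=1,\qquad u(y)\le o(|y-a|^2)\quad\text{as $S\ni y\to a$.}
\]
It is \emph{interior} if $a\in\redbd E$ and $\nabla u(a)=-\nu(a)/\phi(\nu(a))$. We put
\[
\Delta_\phi u=\Div\bigl(\nabla\phi(\nabla u)\bigr)=\tr\bigl(\D^2\phi(\nabla u)\,\D^2u\bigr).
\]
A point $a\in\redbd E$ is \emph{flat} if for some $C$ we have $|(y-a)\bullet\nu(a)|\le C|y-a|^2$ for all $y\in S$.
\end{miniremark}

\begin{lemma}\label{lem:barrier}
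Let $\Lambda=\sup\phi(\vH)/\phi(\nu)$.
\begin{enumerate}
\item Every barrier $u$ at a point $a\in S$ satisfies $\Delta_\phi u(a)\le\Lambda$.
\item If $a$ is flat, then $\int_{B_r(a)}\theta(\nu,\nu(a))^2\ud\sigma=O(r^{n+2})$ as $r\to0$.
\item If $a$ is a flat Lebesgue point of $\vH$, then every interior barrier $u$ at $a$ satisfies
\[
\phi(\nu(a))\,\Delta_\phi u(a)\le-\vH(a)\bullet\nabla\phi(\nu(a)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=0$ and let $u$ be a barrier at $0$. Subtracting a small multiple of $|y|^2$ changes $\Delta_\phi u(0)$ arbitrarily little. So we may work in a ball around $0$ in which $\phi(\nabla u)\ge\frac12$, and $u\le-c|y|^2$ on $S$. For small $t>0$ put
\[
g=(u+t)_+,\qquad Y=\nabla\phi(\nabla u),\qquad\theta=\theta(\nu,\nabla u).
\]
On $S$ we have $g\le t$, and $g=0$ outside $B_{C\sqrt t}$. Thus $g^2Y$ can be used in \eqref{eq:fv}, after multiplication by a cutoff function that has no effect on $S$. Since $|\D^2\phi(\nabla u)\nu|\le C\theta$, formulas \eqref{eq:product} and \eqref{eq:Q} and Young's inequality give
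\begin{align*}
\Div_\nu(g^2Y)&=g^2\phi(\nu)\Delta_\phi u-g^2\,\nu\bullet\D^2\phi(\nabla u)\,\D^2u\,\nabla\phi(\nu)+2g\,Q(\nu,\nabla u)\\
&\ge g^2\phi(\nu)\Delta_\phi u-Cg^2\theta+2c\,g\theta^2\\
&\ge g^2\phi(\nu)\Delta_\phi u-Cg^3+c\,g\theta^2 .
\end{align*}
Therefore
\begin{equation}\label{eq:cap}
c\int g\,\theta^2\ud\sigma\le\int g^2\bigl(\vH\bullet Y-\phi(\nu)\Delta_\phi u+Ct\bigr)\ud\sigma .
\end{equation}
We have $\vH\bullet Y\le\phi(\vH)\le\Lambda\phi(\nu)$, and $\int g^2\ud\sigma>0$ because $0\in\spt\sigma$. If $\Delta_\phi u(0)>\Lambda$, the right side of \eqref{eq:cap} is negative for small $t$. This proves (a).

Now let $0$ be flat and let $u$ be interior. Interior barriers exist at a flat point: take a linear function minus $C|y|^2$. Flatness gives $u\ge-C_0|y|^2$ on $S$. Choosing $t=2C_0r^2$, we have $t/2\le g\le t$ on $S\cap B_r$ and $g=0$ on $S\setminus B_{Cr}$. By \ref{degiorgi}, for small $r$,
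\[
c\,r^{n+4}\le\int g^2\ud\sigma\le C\,r^{n+4}.
\]
So \eqref{eq:cap} gives $\int_{B_r}\theta^2\ud\sigma\le Cr^{n+2}$, and (b) follows since $\theta(\nu,\nu(0))\le\theta+Cr$ in $B_r$.

For (c), divide \eqref{eq:cap} by $\int g^2\ud\sigma$ and let $r\to0$. The weights $g^2/\int g^2\ud\sigma$ are bounded by $Cr^{-n}$ on $S$ and vanish on $S\setminus B_{Cr}$, and $0$ is a Lebesgue point of $\vH$ and $\nu$. We obtain $0\le\vH(0)\bullet Y(0)-\phi(\nu(0))\Delta_\phi u(0)$, where $Y(0)=-\nabla\phi(\nu(0))$.
\end{proof}

The next proof rests on the observation that a weighted density ratio at a flat point cannot fall below its limit, whereas a tangential component of $\vH$ would make it do so.

\begin{lemma}\label{lem:perp}
If $a$ is a flat Lebesgue point of $\vH$, then $\vH(a)=H(a)\nu(a)$.
\end{lemma}

\begin{proof}
Let $a=0$ and put $\nu_0=\nu(0)$, $\eta=\nabla\phi(\nu_0)$, $T=\nu_0^\perp$ and $\Pi=\{y:y\bullet\nu_0<0\}$. The two balls $\{\pm y\bullet\nu_0>C|y|^2\}$ miss $S$. By \ref{degiorgi}, up to null sets, the one in $\Pi$ lies in $E$ and the other lies in its complement. Hence $S$ and almost all of $E\symdiff\Pi$ are contained in $\{|y\bullet\nu_0|\le C|y|^2\}$.

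Let $\psi\ge0$ be a $\cnt1$ function with compact support such that $\eta\bullet\nabla\psi=0$ in the slab $\{|y\bullet\nu_0|\le1\}$. Since $\eta\notin T$, every nonnegative $\cnt1$ function with compact support on $T$ is the restriction of such a $\psi$. Put
\[
\psi_r(y)=\psi(y/r),\qquad\Theta(r)=r^{-n}\int\psi_r\,\phi(\nu)\ud\sigma .
\]
For small $r$ the function $\eta\bullet\nabla\psi_r$ vanishes on $S$ and a.e.\ on $E\symdiff\Pi$. The inequality $\phi(\nu)\ge\eta\bullet\nu$, the divergence theorem and \ref{degiorgi} then give
\begin{equation}\label{eq:calibration}
\Theta(r)\ge r^{-n}\int_E\eta\bullet\nabla\psi_r\ud y=r^{-n}\int_\Pi\eta\bullet\nabla\psi_r\ud y=\phi(\nu_0)\int_T\psi\ud\HM^n=\Theta(0+).
\end{equation}
On the other hand, \eqref{eq:fv} and \eqref{eq:product} with $X(y)=\psi_r(y)\,y$ yield
\begin{align*}
r^{n+1}\Theta'(r)&=-\int(n\psi_r+y\bullet\nabla\psi_r)\,\phi(\nu)\ud\sigma\\
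&=-\int\psi_r\,\vH\bullet y\ud\sigma-\int(y\bullet\nu)\bigl(\nabla\psi_r\bullet\nabla\phi(\nu)\bigr)\ud\sigma .
\end{align*}
With $\theta=\theta(\nu,\nu_0)$, the vector $\nu$ is within $2\theta$ of $\nu_0$ or of $-\nu_0$. So on $\redbd E\cap\spt\psi_r$ flatness gives $|y\bullet\nu|\le Cr(r+\theta)$, and $\eta\bullet\nabla\psi_r=0$ gives $|\nabla\psi_r\bullet\nabla\phi(\nu)|\le C\theta/r$. By Lemma \ref{lem:barrier}(b) the last integral is $O(r^{n+2})$. As $0$ is a Lebesgue point of $\vH$, it follows that
\[
\lim_{r\to0}\Theta'(r)=-\int_T\psi(y)\,\vH(0)\bullet y\ud\HM^n(y).
\]
This limit is nonnegative by \eqref{eq:calibration}. Since $\psi|_T\ge0$ is arbitrary, $\vH(0)\bullet y\le0$ for every $y\in T$. Thus $\vH(0)\perp T$.
\end{proof}

\begin{miniremark}\label{distance}
For $x\in\Omega$ let $d(x)=\min_{a\in S}\phi^\circ(x-a)$, and call any minimizer $a$ a \emph{nearest point} of $x$. The open Wulff shape $x+d(x)\Int\W^\phi$ misses $S$, so it lies in $\Omega$. If a nearest point $a$ belongs to $\redbd E$, the blow-up of this Wulff shape at $a$ must be the half-space of \ref{degiorgi}. With \eqref{eq:dual} this gives
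\begin{equation}\label{eq:ray}
\nabla\phi^\circ(x-a)=-\nu(a)/\phi(\nu(a)),\qquad x=a-d(x)\nabla\phi(\nu(a)).
\end{equation}
Locally in $\Omega$, the function $d$ is a minimum of functions with uniformly bounded Hessians, so it is locally semiconcave. Let $G\subseteq\Omega$ be the set provided by \ref{tools}. If $x\in G$ and $a$ is a nearest point of $x$, then $\phi^\circ(\cdot-a)$ touches $d$ from above at $x$, so $\nabla d(x)=\nabla\phi^\circ(x-a)$. By \eqref{eq:dual} the nearest point is unique and equals
\[
\xi(x)=x-d(x)\nabla\phi(\nabla d(x)).
\]
The map $\Psi=(\xi,d):G\to S\times(0,\infty)$ is therefore differentiable relative to $G$. By \eqref{eq:ray}, each point of $\redbd E\times(0,\infty)$ has at most one preimage.
\end{miniremark}

\begin{lemma}\label{lem:area}
\leavevmode
\begin{enumerate}
\item If $Z\subseteq S$ and $\sigma(Z)=0$, then $|\xi^{-1}(Z)|=0$.
\item Let $k$ be a Borel function on $\redbd E$ such that, for $\sigma$-a.e.\ $a$, every interior barrier $u$ at $a$ satisfies $\Delta_\phi u(a)\le-k(a)$. Then for every Borel set $V\subseteq S\times(0,\infty)$
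\[
|\Psi^{-1}(V)|\le\int_V\phi(\nu(a))\Bigl(1-\frac{t\,k(a)}n\Bigr)_+^n\ud\sigma(a)\ud t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in G$ and put
\begin{gather*}
(a,t)=\Psi(x),\qquad p=\nabla d(x),\qquad\eta=\nabla\phi(p),\qquad T=p^\perp,\\
A=t\,\D^2\phi(p),\qquad M=\D^2d(x),\qquad M_0=\D^2\phi^\circ(x-a).
\end{gather*}
The matrix $A$ annihilates $p$ and is positive definite on $T$. Let $e_1,\dots,e_n\in T$ be the images under $A^{1/2}$ of an orthonormal eigenbasis of $A^{1/2}MA^{1/2}|_T$. They form a basis of $T$, and for suitable real numbers $m_i$
\[
A=\sum_{i=1}^ne_i\otimes e_i,\qquad e_i\bullet Me_j=(1-m_i)\,\delta_{ij}.
\]
Differentiating the last identity in \eqref{eq:dual} at $x-a$ gives $AM_0e_j=e_j$, hence $e_j\bullet M_0e_j=1$.

We have $\D\xi(x)v=v-(p\bullet v)\eta-AMv$ and $p\bullet\eta=1$. So $\D\Psi(x)e_j=(m_je_j,0)$ and $\D\Psi(x)\eta\in T\times\{1\}$. Since $\dist(\eta,T)=1/|p|$,
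\begin{equation}\label{eq:jacobian}
J\Psi(x)=|p|\,|m_1\cdots m_n| .
\end{equation}

Given real numbers $s_1,\dots,s_n$, let $L$ be a linear map of $\R^{n+1}$ with $Le_i=s_ie_i$. Whenever $a+w\in S$ and $w$ is small, the definition of $d$ gives $d(x+Lw)\le\phi^\circ(x-a+Lw-w)$. Expanding both sides to second order, we see that
\[
u(a+w)=p\bullet w+\tfrac12\,Lw\bullet MLw-\tfrac12\,(Lw-w)\bullet M_0(Lw-w)
\]
is a barrier at $a$. By \eqref{eq:ray} it is interior if $a\in\redbd E$. Moreover,
\begin{equation}\label{eq:trace}
t\,\Delta_\phi u(a)=\sum_{i=1}^n\bigl(s_i^2(1-m_i)-(s_i-1)^2\bigr)=\sum_{i=1}^n(2s_i-m_is_i^2)-n .
\end{equation}
By Lemma \ref{lem:barrier}(a) this is at most $t\Lambda$ for all choices of the $s_i$, which forces every $m_i>0$. Thus $J\Psi>0$ on $G$. Since $\HM^{n+1}(Z\times\R)=0$ when $\sigma(Z)=0$, the area formula gives (a).

By (a), for a.e.\ $x\in G$ the point $a$ lies in $\redbd E$ and satisfies the hypothesis of (b). For such $x$ we have $|p|=1/\phi(\nu(a))$, and \eqref{eq:trace} with $s_i=1/m_i$ gives $\sum_i1/m_i\le n-t\,k(a)$. The arithmetic--geometric mean inequality and \eqref{eq:jacobian} yield
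\[
1\le\phi(\nu(a))\Bigl(1-\frac{t\,k(a)}n\Bigr)_+^n\,J\Psi(x).
\]
Integrating over $\Psi^{-1}(V)$ and applying the area formula proves (b).
\end{proof}

\begin{theorem}\label{thm:HK}
\leavevmode
\begin{enumerate}
\item $\sigma$-almost every point is flat, and $\vH=H\nu$ holds $\sigma$-almost everywhere.
\item For every Borel set $V\subseteq S\times(0,\infty)$,
\[
|\Psi^{-1}(V)|\le\int_V\phi(\nu(a))\Bigl(1-\frac{t\,H(a)}n\Bigr)_+^n\ud\sigma(a)\ud t .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma\subseteq S$ be the set of all nearest points of points of $\Omega$; it is a countable union of compact sets. If $a\in\redbd E$ and $0<r<1$, then $\Psi$ maps $G\cap B_r(a)$ into $(\Sigma\cap B_{Cr}(a))\times(0,Cr)$. By Lemma \ref{lem:barrier}(a) we may apply Lemma \ref{lem:area}(b) with $k=-\Lambda$, and we get
\[
|E\cap B_r(a)|\le Cr\,\sigma\bigl(\Sigma\cap B_{Cr}(a)\bigr).
\]
The left side is asymptotic to $\frac12|B_r|$, so $\Sigma$ has positive lower density with respect to $\sigma$ at every point of $\redbd E$. Since this density vanishes $\sigma$-a.e.\ outside $\Sigma$, we have $\sigma(S\setminus\Sigma)=0$.

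If $a\in\redbd E$ is a nearest point of $x\in\Omega$, then $\phi^\circ(x-y)\ge\phi^\circ(x-a)$ for all $y\in S$. Taylor's formula and \eqref{eq:ray} give $(y-a)\bullet\nu(a)\ge-C|y-a|^2$ on $S$. The same argument for the complement of $E$ gives $(y-a)\bullet\nu(a)\le C|y-a|^2$ on $S$, again for $\sigma$-a.e.\ $a$. Hence $\sigma$-almost every point is a flat Lebesgue point of $\vH$, and Lemma \ref{lem:perp} completes the proof of (a).

At these points $\vH\bullet\nabla\phi(\nu)=H\phi(\nu)$, so Lemma \ref{lem:barrier}(c) allows us to take $k=H$ in Lemma \ref{lem:area}(b). This proves (b).
\end{proof}

\section{Main results}

We normalize $\lambda=n$, so that the Wulff shapes have radius $1$.

\begin{lemma}\label{lem:estimate}
Let $R>0$ and $\Gamma\ge1$. There is a constant $C=C(n,R,\Gamma)$ with the following property. Suppose that $\phi$ is a uniformly convex $\cnt2$-norm with $\Gamma^{-1}|\cdot|\le\phi\le\Gamma|\cdot|$, that $E\subseteq B_R$ is $\phi$-admissible with $H=H^\phi_E$, and that
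\[
\varepsilon:=\int\bigl(|H-n|+(H_-)^n\bigr)\ud\sigma\le s^{2n+3}\qquad\text{for some $0<s\le\tfrac12$.}
\]
Then there is a finite set $\Cen\subseteq B_R$ such that
\[
\bigl|E\symdiff(\Cen+\W^\phi)\bigr|+\bigl||E|-\card(\Cen)|\W^\phi|\bigr|+\bigl|\Per_\phi(E)-(n+1)|E|\bigr|\le Cs .
\]
\end{lemma}

\begin{proof}
If $S=\varnothing$, then $|E|=0$ and we take $\Cen=\varnothing$. Otherwise we use the notation of Section \ref{sec:barriers} and write $\W=\W^\phi$. Constants now depend only on $n$, $R$ and $\Gamma$.

Formula \eqref{eq:fv} with $X(y)=y$ on $B_{2R}$ and Theorem \ref{thm:HK}(a) give $n\Per_\phi(E)=\int H\,y\bullet\nu\ud\sigma$. Since $(n+1)|E|=\int y\bullet\nu\ud\sigma$,
\begin{equation}\label{eq:minkowski}
\bigl|\Per_\phi(E)-(n+1)|E|\bigr|\le R\,\varepsilon .
\end{equation}
Let $\omega$ be the measure $\phi(\nu(a))(1-t)_+^n\ud\sigma(a)\ud t$ on $S\times(0,\infty)$. Its mass is $\Per_\phi(E)/(n+1)$. We have $d\le2\Gamma R$ on $\Omega$, and for $0<t\le2\Gamma R$
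\[
(1-tH/n)_+^n\le(1-t)_+^n+C\bigl(|H-n|+(H_-)^n\bigr),
\]
because the left side is Lipschitz in $H\in[-n,\infty)$ and is at most $C(H_-)^n$ for $H<-n$. Theorem \ref{thm:HK}(b) therefore gives $|\Psi^{-1}(V)|\le\omega(V)+C\varepsilon$ for every Borel set $V\subseteq S\times(0,\infty)$. Applying this also to the complement of $V$, and using \eqref{eq:minkowski}, we find
\begin{equation}\label{eq:TV}
\bigl||\Psi^{-1}(V)|-\omega(V)\bigr|\le C\varepsilon .
\end{equation}

Put $r=1-s^2$ and define
\[
K=\{x\in\Omega:d(x)\ge r\},\qquad Z=\{a\in\redbd E:a-r\nabla\phi(\nu(a))\notin K\}.
\]
Let $x\in G$ with $a=\xi(x)\in\redbd E$. By \eqref{eq:ray}, the point $z=a-r\nabla\phi(\nu(a))$ satisfies $\phi^\circ(x-z)=|d(x)-r|$. If $d(x)\ge r$, the triangle inequality gives $z\in K$. Thus $\Psi^{-1}(Z\times[r,\infty))$ is empty, and two applications of \eqref{eq:TV} yield
\[
|\xi^{-1}(Z)|\le\omega\bigl(Z\times(0,\infty)\bigr)+C\varepsilon
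=s^{-2n-2}\,\omega\bigl(Z\times[r,\infty)\bigr)+C\varepsilon\le Cs .
\]
If $a\notin Z$, then $z\in K$, and either $x\in K$ or $\phi^\circ(x-z)\le r$. In both cases $x\in K+\W$. Together with Lemma \ref{lem:area}(a) this shows that
\begin{equation}\label{eq:cover}
|E\setminus(K+\W)|\le Cs .
\end{equation}

Let $\Cen$ be a maximal subset of $K$ whose points have mutual $\phi^\circ$-distances at least $2s$, and let $N=\card(\Cen)$. The sets $c+s\Int\W$, $c\in\Cen$, are disjoint and lie in $\{x\in\Omega:d(x)>r-s\}$. By \eqref{eq:TV},
\[
N|\W|\,s^{n+1}\le\frac{\Per_\phi(E)}{n+1}\,(s+s^2)^{n+1}+C\varepsilon .
\]
With \eqref{eq:minkowski} we obtain $N|\W|\le|E|+Cs\le C$. Next, $\Cen+r\Int\W\subseteq\Omega$, and $K+\W\subseteq\Cen+(1+2s)\W$ by maximality. So \eqref{eq:cover} gives
\[
|E\symdiff(\Cen+\W)|\le Cs+N|\W|\bigl((1+2s)^{n+1}-r^{n+1}\bigr)\le Cs .
\]
In particular $|E|\le N|\W|+Cs$, and the lemma is proved.
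\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a dilation and translations we may assume that $\lambda=n$ and $E_h\subseteq B_R$. Pointwise convergence of norms is uniform on the unit sphere. Hence the $\phi_h$ satisfy the bounds of Lemma \ref{lem:estimate} with a common $\Gamma$, and $|\W^{\phi_h}\symdiff\W^\phi|\to0$. Since $H_-\le|H-n|$, H\"older's inequality and the perimeter bound show that the deficits $\varepsilon_h$ of that lemma tend to $0$. Choose $s_h>0$ with $s_h\to0$ and $s_h^{2n+3}\ge\varepsilon_h$, and for large $h$ let $\Cen_h\subseteq B_R$ be given by the lemma.

The cardinalities of the $\Cen_h$ are bounded. Along a subsequence they equal some $N\ge0$, and the points of $\Cen_h$ converge to points $c_1,\dots,c_N$. Put $F=\bigcup_{i=1}^N(c_i+\W^\phi)$. The lemma gives
\[
|E_h\symdiff F|\to0\qquad\text{and}\qquad|F|=\lim_{h\to\infty}|E_h|=N|\W^\phi| .
\]
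So the $N$ sets $c_i+\W^\phi$ have disjoint interiors, that is, $\phi^\circ(c_i-c_j)\ge2$ for $i\ne j$. Finally, the lemma and \ref{norms} give $\Per_{\phi_h}(E_h)\to(n+1)N|\W^\phi|=N\Per_\phi(\W^\phi)$.
\end{proof}

\begin{remark}\label{rem:final}
The hypothesis on the curvatures was used only through $\varepsilon_h\to0$. It therefore suffices that $H^{\phi_h}_{E_h}-\lambda$ tend to $0$ in $L^1$ and that the negative parts of the $H^{\phi_h}_{E_h}$ tend to $0$ in $L^n$. For mean convex sets, convergence in $L^1$ is thus enough in every dimension. Lemma \ref{lem:estimate} also gives the rate $\varepsilon^{1/(2n+3)}$, with a constant that depends neither on the ellipticity of $\phi$ nor on $\sup|\vH|$. We do not claim that this exponent is sharp.
\end{remark}

\end{document}
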